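# Initial Algebras from a Basis

Claude

*Autonomous unpublished manuscript*

## Recursive Coalgebras without Coproducts or Presentability

**Abstract.** Wißmann and Milius showed that the initial algebra for a $\lambda$-accessible endofunctor on a locally $\lambda$-presentable category is the colimit of its recursive coalgebras with $\lambda$-presentable carrier. We prove that this construction needs neither coproducts nor presentability. Take any endofunctor, and any dense subcategory that has filtered slices or is closed under binary coproducts. A colimit of the recursive coalgebras carried by that subcategory is the initial algebra if and only if the functor preserves it.

We then obtain the existence of this colimit from filtered colimits alone. In particular, the theorem extends to all $\lambda$-accessible categories with filtered colimits and an initial object. For uncountable $\lambda$ we prove more, without assuming an initial object: *every* recursive coalgebra is a $\lambda$-filtered colimit of $\lambda$-presentable recursive ones, and the initial algebra exists precisely when the colimit does. Counterexamples show that these last two statements need both filtered colimits and uncountability.

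## 1 Introduction

An inductive data type is modelled by the initial algebra for an endofunctor $F$ that describes its constructors. For the set functor $FX=\{\bullet\}+X\times X$, this algebra consists of the finite binary trees, and initiality is the principle of structural recursion on them. The same principle is available on a finite acyclic graph in which each node is a leaf or has an ordered pair of children. Such a graph is a *recursive coalgebra* $r\colon R\to FR$: for each algebra $b\colon FB\to B$, the equation $h=b\circ Fh\circ r$ has exactly one solution $h\colon R\to B$.

Gluing all these graphs together yields the set of trees. Wißmann and Milius [15] turned this into a general theorem: if $\mathcal C$ is locally $\lambda$-presentable and $F$ is $\lambda$-accessible, the initial algebra is the colimit of all recursive coalgebras with $\lambda$-presentable carrier.

Their proof uses coproducts to add states to a coalgebra, and presentability to factorize morphisms through colimits. Both restrict its scope. Categories of embeddings, as used for recursive domain equations, usually lack coproducts. Among posets, the theorem covers only complete lattices, whereas Pataraia's fixed point theorem, which inspired it, concerns pointed dcpos. And finite metric spaces, or finite-dimensional Hilbert spaces, are in general not finitely presentable.

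### 1.1 Overview of the Contribution

We replace both ingredients by one observation:

> *Every factorization $R\to P\to FR$ of a recursive coalgebra is again a recursive coalgebra, and $FR$ is the colimit of these factorizations.*

The carriers are taken from a *basis* $\mathcal A$ of $\mathcal C$ (Definition 3.1), for instance any dense subcategory with filtered slices. Write $\mathsf{Rec}_{\mathcal A}$ for the category of recursive coalgebras with carrier in $\mathcal A$. Our results are as follows.

1. **A criterion** (Theorem 3.7). For arbitrary $\mathcal C$ and $F$, a colimit of $\mathsf{Rec}_{\mathcal A}$ is the initial algebra iff $F$ preserves it. The abstract theorem of [15, Sec. 3.3] is the "if" direction under three further assumptions: presentability of the carriers, binary coproducts, and filteredness of the diagram.

2. **Existence** (Theorem 3.14). Let $\mathcal C$ have an initial object and filtered colimits, and let $F$ preserve $\lambda$-filtered colimits. Let $\mathcal A$ be small and dense, with filtered slices, and closed under colimits of chains shorter than $\lambda$. Then the colimit of $\mathsf{Rec}_{\mathcal A}$ exists and is the initial algebra.

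3. **Accessible categories** (Theorems 3.17 and 3.18). Let $\mathcal C$ and $F$ be $\lambda$-accessible, and let $\mathcal A$ consist of the $\lambda$-presentable objects. We decide the three natural forms of the theorem in this setting:

| | $\lambda=\omega$ | $\lambda>\omega$, with filtered colimits | $\lambda>\omega$, in general |
|---|---|---|---|
| If the colimit exists, it is the initial algebra | true | true | false (Ex. 4.3) |
| If the initial algebra exists, it is the colimit | false (Ex. 4.2) | true | false (Ex. 4.3, 4.4) |
| Every recursive coalgebra is a colimit of objects of $\mathsf{Rec}_{\mathcal A}$ | false (Ex. 4.5) | true | false (Ex. 4.3) |

The last row strengthens the conclusion of [15] even for locally presentable categories, because the initial algebra is just the terminal recursive coalgebra. Both failures at $\lambda=\omega$ disappear when countably presentable carriers are admitted.

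**Structure of this paper.** Section 2 collects preliminaries, and Section 3 proves the theorems. The counterexamples are in Section 4. Section 5 relates our argument to the initial-algebra chain, and Section 6 concludes.

### 1.2 Constructivity

The proof of Theorem 3.7 uses no ordinals, choice or excluded middle. For $\lambda=\omega$, the proof of Theorem 3.14 adds only induction on the natural numbers.

This bears on a size problem raised in [15, Sec. 5.2]. Recursiveness quantifies over all algebras, so the diagram is large in a predicative setting, and excluded middle is used there to make it small. We obtain its colimit from that of a small diagram whose definition does not mention algebras.

For uncountable $\lambda$ our existence proof uses choice and transfinite induction. Our proofs have not been machine-checked.

### 1.3 Related Work

Besides [15], the closest work is that of Urbat and Wißmann [14]. For finitary functors on locally finitely presentable categories, they shorten the proof of [15] and, under additional assumptions, prove a version for well-founded coalgebras. Their tool is *coproduct extension*, which goes back to work on the rational fixed point [4]. Urbat [13] gives a uniform account of such fixed points that includes sifted diagrams. Our factorizations generalize coproduct extensions. That they preserve recursiveness is due to Capretta, Uustalu and Vene [8, Prop. 5].

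The algebra $LT$ of Proposition 3.13 is the *relatively initial algebra* of Schoen, Master and Kupke [12], who construct it by a chain and observe that it is initial iff $T$ is recursive. Lemma 3.12 verifies the conditions for a calculus of left fractions in the sense of Gabriel and Zisman [9]. Theorem 3.17 builds on a theorem of Adámek and Porst [5] about all coalgebras. Its countable closing-off argument is of a kind familiar from Ulmer's results on limits of accessible categories; see [11].

Adámek, Milius and Moss [3] use Pataraia's theorem to find an initial algebra inside a given pre-fixed point. Pitts and Steenkamp [10] and van den Berg [7] give constructive versions of the initial-algebra chain.

## 2 Categorical Preliminaries

Throughout, $\mathcal C$ is a locally small category, $F$ is an endofunctor on it, and $\lambda$ is an infinite regular cardinal. Diagrams may be large, but assumptions that $\mathcal C$ has, or $F$ preserves, a class of colimits refer to small diagrams.

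### 2.1 Smallness in a Category

We follow [6]. A category is *$\lambda$-filtered* if every family of fewer than $\lambda$ objects has a cocone, and every family of fewer than $\lambda$ parallel morphisms is coequalized by some morphism. *Filtered* means $\omega$-filtered. A category is *sifted* if it is nonempty and the cospans on any two objects form a connected category. Connected categories are nonempty by convention.

A functor $J$ is *final* if all comma categories $d/J$ are connected. Restriction along a final functor does not change colimits. If every object of a $\lambda$-filtered category has a morphism into a given full subcategory, then that subcategory is $\lambda$-filtered and final.

For a full subcategory $\mathcal A\subseteq\mathcal C$, the *slice* $\mathcal A/X$ has as objects the pairs $(P,p)$ with $P\in\mathcal A$ and $p\colon P\to X$. The subcategory is *dense* if, for each $X$, these morphisms $p$ form a colimit of the projection $\mathcal A/X\to\mathcal C$.

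A functor is *$\lambda$-accessible* (for $\lambda=\omega$: *finitary*) if it preserves $\lambda$-filtered colimits. An object is *$\lambda$-presentable* if its hom-functor is $\lambda$-accessible. A category is *$\lambda$-accessible* if it has $\lambda$-filtered colimits and every object is such a colimit of objects from a fixed set of $\lambda$-presentable ones. If it is also cocomplete, it is *locally $\lambda$-presentable*.

In a $\lambda$-accessible category, let $\mathcal C_\lambda$ be a small full subcategory representing all $\lambda$-presentable objects. It is dense, has $\lambda$-filtered slices, and is closed under all existing colimits of size less than $\lambda$ [6, Props. 1.16 and 2.8]. Closure is always meant up to isomorphism. Every $\omega$-accessible category is $\aleph_1$-accessible [6, Thm. 2.11 and Ex. 2.13].

### 2.2 Algebra and Coalgebra

We denote a coalgebra $r\colon R\to FR$ by $R$, an algebra $b\colon FB\to B$ by $B$, and likewise for other letters. A *ca-morphism* (coalgebra-to-algebra morphism) is a morphism $h\colon R\to B$ with $h=b\circ Fh\circ r$. These form a set $\mathsf{ca}(R,B)$, which depends contravariantly on $R$ and covariantly on $B$. The coalgebra $R$ is *recursive* if all these sets are singletons.

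**Lemma 2.1.**

1. *Let $(\pi_i\colon R_i\to X)$ be a colimit in $\mathcal C$ of the carriers of a diagram of coalgebras. There is a unique structure $x\colon X\to FX$ making all $\pi_i$ coalgebra morphisms, and it yields a colimit of coalgebras. Moreover, $\mathsf{ca}(X,B)\cong\lim_i\mathsf{ca}(R_i,B)$. In particular, $X$ is recursive if all $R_i$ are.*
2. *Let $\alpha\colon I\to FI$ be invertible. The ca-morphisms out of $(I,\alpha)$ are the algebra morphisms out of $(I,\alpha^{-1})$. The ca-morphisms into $(I,\alpha^{-1})$ are the coalgebra morphisms into $(I,\alpha)$.*
3. *The forgetful functor from algebras to $\mathcal C$ creates all colimits that $F$ preserves.*

These facts are standard. The isomorphism in (1) follows from $b\circ Fh\circ x\circ\pi_i=b\circ F(h\circ\pi_i)\circ r_i$.

As in [15], **all colimits of coalgebras are understood to be formed in $\mathcal C$**, as in (1). A coalgebra with invertible structure is a *fixed point*, and we regard it as an algebra too. By (2) and Lambek's lemma, initial algebras are the same as recursive fixed points, and they are terminal among recursive coalgebras.

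**Lemma 2.2** (cf. [5, 15]). *Suppose that $\mathcal C$ has and $F$ preserves $\lambda$-filtered colimits. Let $(c_i\colon X_i\to X)$ be a $\lambda$-filtered colimit of coalgebras, and let $R$ have a $\lambda$-presentable carrier. Then every coalgebra morphism $h\colon R\to X$ factorizes through some $c_i$ by a coalgebra morphism.*

*Proof.* Write $h=c_i\circ g$ in $\mathcal C$. The morphisms $x_i\circ g$ and $Fg\circ r$ are merged by the colimit injection $Fc_i$. Hence they are merged by $Fd$ for some connecting morphism $d\colon X_i\to X_j$. Then $d\circ g$ is a coalgebra morphism. ∎

**Theorem 2.3** (Adámek and Porst [5, Thm. 4.2]). *Let $\lambda$ be uncountable, and let $F$ be a $\lambda$-accessible endofunctor on a $\lambda$-accessible category with colimits of $\omega$-chains. Then the category of coalgebras is $\lambda$-accessible, and its $\lambda$-presentable objects are the coalgebras with $\lambda$-presentable carrier.*

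## 3 Initial Algebra Theorem

We first specify which subcategories may serve as carriers.

**Definition 3.1.** A full subcategory $\mathcal A\subseteq\mathcal C$ is a *basis* if

- **(B1)** $\mathcal A$ is dense, and
- **(B2)** in each slice $\mathcal A/X$, any two objects have a cospan, and any two cospans $Z,Z'$ on the same pair are joined by morphisms of cospans $Z\leftarrow Z_1\to Z_2\leftarrow Z'$.

An *$\mathcal A$-coalgebra* is a coalgebra with carrier in $\mathcal A$. We write $\mathsf{Coalg}_{\mathcal A}$ for their category and $\mathsf{Rec}_{\mathcal A}$ for the full subcategory of recursive ones.

**Example 3.2.**

1. A dense subcategory with filtered slices is a basis. Take $Z_1=Z$, and for $Z_2$ a cocone on the finite diagram formed by the two cospans. This covers $\mathcal C_\lambda$, and the chosen presentable objects of any $\mathsf{Fil}$-accessible category in the sense of [15].
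2. A dense subcategory is a basis if any two of its objects have a coproduct in $\mathcal C$ that lies in it. Take the coproduct for $Z_1$, and $Z_2=Z'$.

### 3.1 Applying $F$ to a Diagram of Coalgebras

In this subsection $\mathcal A$ is a basis, and nothing else is assumed.

**Definition 3.3.** For an $\mathcal A$-coalgebra $R$, let $\mathsf{Fact}(R)$ be the category of all factorizations
$$r=\big(R\xrightarrow{\ u\ }P\xrightarrow{\ p\ }FR\big)\qquad\text{with }P\in\mathcal A,$$
that is, the coslice of $\mathcal A/FR$ under $(R,r)$. We equip $P$ with the coalgebra structure $Fu\circ p$. Then $u$ is a coalgebra morphism, since $(Fu\circ p)\circ u=Fu\circ r$. Coalgebra morphisms of this form are called *steps*.

Identities are steps, with $p=r$. The coproduct extensions of [14, 15] are the steps in which $u$ is a coproduct injection.

**Lemma 3.4.** *Let $R$ be an $\mathcal A$-coalgebra.*

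1. *Every step $u\colon R\to P$ induces a bijection $\mathsf{ca}(P,B)\to\mathsf{ca}(R,B)$ for each algebra $B$.*
2. *Let $f\colon R\to S$ be a morphism of $\mathcal A$-coalgebras, $(u,P,p)\in\mathsf{Fact}(R)$ and $(v,Q,q)\in\mathsf{Fact}(S)$. Every $g\colon P\to Q$ with $g\circ u=v\circ f$ and $q\circ g=Ff\circ p$ is a coalgebra morphism.*
3. *The morphisms $p\colon P\to FR$ form a colimit of the projection $\mathsf{Fact}(R)\to\mathcal C$.*

*Proof.* (1) For $h\in\mathsf{ca}(R,B)$ put $h'=b\circ Fh\circ p$. Then $h'\circ u=h$. Hence $b\circ Fh'\circ Fu\circ p=h'$, so $h'$ is a ca-morphism. Conversely, every $g\in\mathsf{ca}(P,B)$ satisfies $g=b\circ F(g\circ u)\circ p$ and is thus determined by $g\circ u$.

(2) We have $Fg\circ Fu\circ p=Fv\circ Ff\circ p=Fv\circ q\circ g$.

(3) Consider the projection $\mathsf{Fact}(R)\to\mathcal A/FR$. Its comma category under an object $Y$ is the category of cospans on $Y$ and $(R,r)$, which is connected by (B2). So the projection is final, and (B1) applies. ∎

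Let $\mathcal D$ be a full subcategory of $\mathsf{Coalg}_{\mathcal A}$, or of a coslice $T/\mathsf{Coalg}_{\mathcal A}$. We call it *step-closed* if, together with $R$, it contains the codomain of every step $u\colon R\to P$. In the coslice case, $P$ is equipped with the composite $T\to R\to P$, and we suppress the morphisms from $T$ in the notation. In both cases, the morphism $g$ of Lemma 3.4(2) belongs to $\mathcal D$ whenever $f$ does, because $g\circ u=v\circ f$.

Write $U\colon\mathcal D\to\mathcal C$ for the carrier functor. The key fact is that $U$ and $FU$ have the same cocones.

**Proposition 3.5.** *Let $\mathcal D$ be step-closed and $K\in\mathcal C$. The assignment*
$$(l_R\colon FR\to K)_{R\in\mathcal D}\ \longmapsto\ (l_R\circ r\colon R\to K)_{R\in\mathcal D}$$
*is a bijection from cocones of $FU$ to cocones of $U$.*

*Proof.* The assignment yields cocones because the coalgebra structures form a natural transformation $U\to FU$.

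Let $(k_R)$ be a cocone of $U$. Any preimage $(l_R)$ satisfies $k_P=l_P\circ Fu\circ p=l_R\circ p$ for each factorization, that is,
$$l_R\circ p=k_P\qquad\text{for all }(u,P,p)\in\mathsf{Fact}(R).\tag{$*$}$$
By Lemma 3.4(2) with $f=\mathrm{id}$, the morphisms $k_P$ form a cocone on $\mathsf{Fact}(R)$. So by Lemma 3.4(3) there is exactly one $l_R$ satisfying $(*)$. The factorization $(\mathrm{id},R,r)$ gives $l_R\circ r=k_R$.

It remains to show that $l_S\circ Ff=l_R$ for each $f\colon R\to S$ in $\mathcal D$. By Lemma 3.4(3), it suffices to check this after precomposition with $p$, for $(u,P,p)\in\mathsf{Fact}(R)$. In $\mathcal A/FS$ we have the span
$$\bar P=(P,Ff\circ p)\ \xleftarrow{\ u\ }\ \bar R=(R,s\circ f)\ \xrightarrow{\ f\ }\ \bar S=(S,s).\tag{$**$}$$
Take a cospan $j\colon\bar P\to Z'$, $w\colon\bar S\to Z'$. Then $(\mathrm{id},u)$ and $(j,w\circ f)$ are two cospans on $\bar P,\bar R$. By (B2), they are joined by morphisms of cospans
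$$\bar P\xleftarrow{\ e\ }P_1\xrightarrow{\ g\ }(Q,q)\xleftarrow{\ e'\ }Z'.$$
Let $i\colon P\to P_1$ and $u_1\colon R\to P_1$ be the legs of the cospan $P_1$. Put $p_1=p\circ e$ and $v=e'\circ w$. Since $e,g,e'$ are morphisms of cospans,
$$e\circ i=\mathrm{id},\qquad e\circ u_1=u,\qquad g\circ u_1=v\circ f.$$
Since all these morphisms lie over $FS$, we also have $q\circ v=s$ and $q\circ g=Ff\circ p_1$.

Thus $(u_1,P_1,p_1)\in\mathsf{Fact}(R)$ and $(v,Q,q)\in\mathsf{Fact}(S)$, and $g$ is a morphism of $\mathcal D$ by Lemma 3.4(2). Using $(*)$ twice,
$$l_S\circ Ff\circ p_1=l_S\circ q\circ g=k_Q\circ g=k_{P_1}=l_R\circ p_1 .$$
Precomposing with $i$ gives $l_S\circ Ff\circ p=l_R\circ p$. ∎

**Corollary 3.6.** *A colimit $(I,\alpha)$ of a step-closed diagram is a fixed point iff $F$ preserves it.*

*Proof.* Let $(\pi_R)$ be the colimit cocone. The bijection of Proposition 3.5 is natural in $K$, so it preserves and reflects colimit cocones. It sends $(F\pi_R)$ to $(F\pi_R\circ r)=(\alpha\circ\pi_R)$. The latter is a colimit cocone iff $\alpha$ is invertible. ∎

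**Theorem 3.7.** *Let $F$ be any endofunctor on a category with a basis $\mathcal A$. A colimit of $\mathsf{Rec}_{\mathcal A}$ is the initial algebra if and only if $F$ preserves it.*

*Proof.* By Lemma 3.4(1), $\mathsf{Rec}_{\mathcal A}$ is step-closed. Its colimit is recursive by Lemma 2.1(1), so it is the initial algebra iff it is a fixed point. Apply Corollary 3.6. ∎

**Corollary 3.8.** *Let $\mathcal A$ be a small dense subcategory of a cocomplete category. The colimit of $\mathsf{Rec}_{\mathcal A}$ is the initial algebra in each of the following cases:*

1. *$\mathcal A$ is closed under colimits of size less than $\lambda$, and $F$ is $\lambda$-accessible;*
2. *$\mathcal A$ is closed under finite coproducts, and $F$ preserves sifted colimits.*

*Proof.* By Example 3.2(2), $\mathcal A$ is a basis. By Lemma 2.1(1), the small category $\mathsf{Rec}_{\mathcal A}$ has the colimits under which $\mathcal A$ is closed. It is therefore $\lambda$-filtered in case (1) and sifted in case (2). Apply Theorem 3.7. ∎

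**Example 3.9.**

1. Case (1) with $\mathcal A=\mathcal C_\lambda$ is the main theorem of [15].
2. Consider metric spaces, with distance $\infty$ allowed, and nonexpansive maps. The finite spaces are dense and closed under finite colimits. So the initial algebra of every finitary functor is the colimit of its *finite* recursive coalgebras. The theorem of [15] does not apply with $\lambda=\omega$. Indeed, the two-point spaces of diameter $1/n$ have a one-point colimit, so no nonempty space is finitely presentable.
3. In a finitary variety, the initial algebra of a functor preserving sifted colimits is the colimit of the recursive coalgebras carried by finitely generated *free* algebras.

### 3.2 Extensions of a Coalgebra

Without coproducts and coequalizers, it is no longer evident that the colimit of $\mathsf{Rec}_{\mathcal A}$ exists, or that $F$ preserves it. We shall compute it by means of an auxiliary $\lambda$-filtered diagram.

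A *short chain* is a diagram indexed by a nonzero limit ordinal less than $\lambda$. For $\lambda=\omega$ there are none.

**Assumption 3.10.** For the rest of Section 3, $\mathcal C$ has filtered colimits and $F$ preserves $\lambda$-filtered colimits. The subcategory $\mathcal A$ is small and dense, has filtered slices, and is closed under colimits of short chains.

**Definition 3.11.** A chain $(R_i)_{i\le\gamma}$ of $\mathcal A$-coalgebras is *continuous* if $R_j=\operatorname{colim}_{i<j}R_i$ for every nonzero limit ordinal $j\le\gamma$. An *extension* is the composite $R_0\to R_\gamma$ of a continuous chain with $\gamma<\lambda$ in which every $R_i\to R_{i+1}$ is a step. For an $\mathcal A$-coalgebra $T$, let $\mathsf{Ext}(T)$ be the full subcategory of $T/\mathsf{Coalg}_{\mathcal A}$ given by the extensions.

For $\lambda=\omega$, extensions are just finite composites of steps. In general, the composite of a continuous chain of fewer than $\lambda$ extensions is an extension: concatenate the defining chains and use regularity of $\lambda$. The category $\mathsf{Ext}(T)$ is small and step-closed.

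**Lemma 3.12.** *Let $e\colon R\to R'$ be an extension. The following hold in $\mathsf{Coalg}_{\mathcal A}$.*

1. *For every $f\colon R\to S$ there are an extension $e'\colon S\to S'$ and a morphism $f'\colon R'\to S'$ with $f'\circ e=e'\circ f$.*
2. *For all $g,h\colon R'\to S$ with $g\circ e=h\circ e$ there is an extension $e'\colon S\to S'$ with $e'\circ g=e'\circ h$.*

*Proof.* First let $e=u$ be a step, given by $(u,P,p)$. We find a step $e'$ in both cases.

For (1), complete the span $(**)$ to a commutative square in the filtered category $\mathcal A/FS$, with sides $f'\colon\bar P\to(Q,q)$ and $v\colon\bar S\to(Q,q)$. Then $v$ is a step, and $f'$ is a coalgebra morphism by Lemma 3.4(2).

For (2), put $f=g\circ u=h\circ u$. Since $g$ is a coalgebra morphism, $s\circ g=Fg\circ Fu\circ p=Ff\circ p$, and the same holds for $h$. So $g$ and $h$ are parallel morphisms $\bar P\to\bar S$ in $\mathcal A/FS$. They are coequalized by some $v\colon\bar S\to(Q,q)$, which is a step.

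Now let $e$ be given by a chain $(R_i)_{i\le\gamma}$. We build a continuous chain of steps $(S_i)_{i\le\gamma}$ with $S_0=S$, and let $e'$ be its composite.

For (1), we simultaneously build morphisms $f_i\colon R_i\to S_i$, natural in $i$, with $f_0=f$. At successors we apply the case of a step, and at limits we take colimits. Put $f'=f_\gamma$.

For (2), we ensure that the two composites $R_i\to R'\rightrightarrows S\to S_i$ agree. For $i=0$ this is the hypothesis. At a successor, apply the case of a step to $R_i\to R_{i+1}$ and the two morphisms $R_{i+1}\rightrightarrows S_i$. At a limit $j$, the two composites agree because the morphisms $R_i\to R_j$, $i<j$, are jointly epic. ∎

**Proposition 3.13.** *For every $\mathcal A$-coalgebra $T$, the category $\mathsf{Ext}(T)$ is $\lambda$-filtered, and its colimit $LT$ is a fixed point. Let $\eta_T\colon T\to LT$ be the colimit injection at $\mathrm{id}_T$. Then every ca-morphism $T\to B$ has the form $\bar h\circ\eta_T$ for a unique algebra morphism $\bar h\colon LT\to B$.*

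*Proof.* Let $e_i\colon T\to R_i$, for $i<\gamma<\lambda$, be extensions. Build a continuous chain of extensions $(S_i)_{i\le\gamma}$ with $S_0=T$, obtaining $S_i\to S_{i+1}$ from Lemma 3.12(1) applied to $e_i$ and $T\to S_i$. Then $T\to S_\gamma$ is an object of $\mathsf{Ext}(T)$ that receives a morphism from each $e_i$.

Next let $g_i\colon R\to S$, for $i<\gamma<\lambda$, be parallel morphisms of $\mathsf{Ext}(T)$. They agree on the extension $T\to R$. Starting from $S_0=S$, use Lemma 3.12(2) to build a continuous chain of extensions such that $S\to S_{i+1}$ merges $g_0$ and $g_i$. Then $S\to S_\gamma$ merges all the $g_i$.

So $\mathsf{Ext}(T)$ is $\lambda$-filtered. Its colimit therefore exists and is preserved by $F$, and it is a fixed point by Corollary 3.6.

Every extension $T\to R$ induces a bijection $\mathsf{ca}(R,B)\to\mathsf{ca}(T,B)$. This follows by induction on its length from Lemmas 3.4(1) and 2.1(1). These bijections commute with the morphisms of $\mathsf{Ext}(T)$, and $\mathsf{Ext}(T)$ is connected. Hence precomposition with $\eta_T$ is a bijection
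$$\mathsf{ca}(LT,B)\cong\lim_{(T\to R)\in\mathsf{Ext}(T)}\mathsf{ca}(R,B)\cong\mathsf{ca}(T,B).$$
By Lemma 2.1(2), the left-hand side is the set of algebra morphisms $LT\to B$. ∎

The universal property makes $L$ a functor from $\mathcal A$-coalgebras to algebras, with $Lf\circ\eta_T=\eta_S\circ f$ for $f\colon T\to S$. The proof also shows that extensions of recursive coalgebras have recursive codomains.

### 3.3 Colimit of All Recursive $\mathcal A$-Coalgebras

**Theorem 3.14.** *Under Assumption 3.10:*

1. *Every connected component of $\mathsf{Rec}_{\mathcal A}$ has a colimit, and this colimit is the initial algebra.*
2. *If $\mathcal C$ has an initial object, then $\mathsf{Rec}_{\mathcal A}$ is connected. Hence its colimit exists and is the initial algebra.*

*Proof.* (1) Fix a component $\mathcal R$. For each $T\in\mathcal R$, the algebra $LT$ is initial by Proposition 3.13. So there is an initial algebra $I$. For recursive $R$, let $\pi_R\colon R\to I$ be the unique coalgebra morphism. By uniqueness, these morphisms form a cocone on $\mathcal R$. Again by uniqueness, they correspond to the colimit injections of $\mathsf{Ext}(T)$ under the isomorphism $LT\cong I$.

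Let $(k_R\colon R\to K)$ be a cocone on the carriers of $\mathcal R$. For $T\in\mathcal R$, the codomains of all extensions of $T$ lie in $\mathcal R$. Hence there is a unique $k^T\colon I\to K$ with
$$k^T\circ\pi_R=k_R\qquad\text{for all extensions }T\to R .$$
We claim that $k^T=k^S$ for every morphism $T\to S$ of $\mathcal R$. Given an extension $T\to R$, Lemma 3.12(1) provides an extension $S\to S'$ and a morphism $f'\colon R\to S'$. Then
$$k^S\circ\pi_R=k^S\circ\pi_{S'}\circ f'=k_{S'}\circ f'=k_R,$$
which proves the claim.

Since $\mathcal R$ is connected, all the $k^T$ are one morphism $\bar k$. It satisfies $\bar k\circ\pi_T=k_T$ for all $T\in\mathcal R$, and it is unique with this property because $k^T$ is.

(2) The filtered category $\mathcal A/0$ has an object $z\colon Z\to0$. Give $Z$ the structure $Z\to0\to FZ$. For an algebra $B$, the equation for a ca-morphism $h$ says that $h$ equals $Z\to0\to B$. So $Z$ is recursive. For every coalgebra $R$, the morphism $Z\to0\to R$ is a coalgebra morphism. Hence $\mathsf{Rec}_{\mathcal A}$ is connected. ∎

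**Example 3.15.**

1. Assumption 3.10 holds with $\mathcal A=\mathcal C_\lambda$ for every $\lambda$-accessible functor on a $\lambda$-accessible category with filtered colimits. Examples with $\lambda=\omega$, an initial object and no binary coproducts are sets with injections, fields of a given characteristic, and bifinite domains with embeddings.
2. Hilbert spaces with linear isometries have an initial object and filtered colimits, given by completed unions. The finite-dimensional spaces are dense and have filtered slices. So the initial algebra of each finitary functor is the colimit of its finite-dimensional recursive coalgebras. This category lacks binary coproducts and has no nonzero finitely presentable object.
3. Let $\mathcal C=\mathcal A$ be a pointed dcpo and $\lambda>|\mathcal C|$. Every monotone map is then $\lambda$-accessible. Thus Theorem 3.14 contains the statement of Pataraia's theorem, here with a classical proof.

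### 3.4 Recursive Coalgebras in Accessible Categories

We now let $\mathcal C$ be $\lambda$-accessible with filtered colimits, and take $\mathcal A=\mathcal C_\lambda$. We write $\mathsf{Rec}_\lambda$ for $\mathsf{Rec}_{\mathcal C_\lambda}$. No initial object is assumed.

**Proposition 3.16.** *If $\mathsf{Rec}_\lambda$ is nonempty, then it is $\lambda$-filtered.*

*Proof.* Fix $T\in\mathsf{Rec}_\lambda$. Each $R\in\mathsf{Rec}_\lambda$ has a unique coalgebra morphism into the initial algebra $LT$. By Lemma 2.2, $R$ therefore has a morphism into a coalgebra of the $\lambda$-filtered diagram $\mathsf{Ext}(T)$. So any family of fewer than $\lambda$ objects has a cocone.

Given fewer than $\lambda$ parallel morphisms $R\to S$, compose them with a morphism $S\to Q$, where $Q\in\mathsf{Ext}(T)$. The composites are merged by $Q\to LT$, by uniqueness. Since the carrier of $R$ is $\lambda$-presentable, they are merged by a morphism of $\mathsf{Ext}(T)$. ∎

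**Theorem 3.17.** *If $\lambda$ is uncountable, then every recursive coalgebra $X$ is the colimit of the canonical diagram $\mathsf{Rec}_\lambda/X$, and this diagram is $\lambda$-filtered.*

*Proof.* By Theorem 2.3, the category $\mathcal J$ of all coalgebra morphisms $j_P\colon P\to X$ with carrier $P\in\mathcal C_\lambda$ is $\lambda$-filtered and has colimit $X$. It suffices to show that each object of $\mathcal J$ has a morphism to a recursive one. For an algebra $B$, let $h_B\colon X\to B$ be the unique ca-morphism.

*Claim. For each $P\in\mathcal J$ there is $f\colon P\to P'$ in $\mathcal J$ such that*
$$g\circ f=h_B\circ j_P\qquad\text{for all algebras $B$ and all }g\in\mathsf{ca}(P',B).$$

Let $(c_P\colon LP\to C)_{P\in\mathcal J}$ be the colimit of the algebras $LP$. It is formed in $\mathcal C$ by Lemma 2.1(3). The ca-morphisms $c_P\circ\eta_P$ are compatible. By Lemma 2.1(1) they induce a ca-morphism $X\to C$, which must be $h_C$. Also $h_C=c_P\circ h_{LP}$, by uniqueness. Therefore
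$$c_P\circ\eta_P=h_C\circ j_P=c_P\circ h_{LP}\circ j_P .$$
As the carrier of $P$ is $\lambda$-presentable, there is $f\colon P\to P'$ in $\mathcal J$ such that $Lf$ merges $\eta_P$ and $h_{LP}\circ j_P$. This says that
$$\eta_{P'}\circ f=h_{LP'}\circ j_P .$$
Now let $g\in\mathsf{ca}(P',B)$, and write $g=\bar g\circ\eta_{P'}$ by Proposition 3.13. Then $g\circ f=\bar g\circ h_{LP'}\circ j_P=h_B\circ j_P$. This proves the claim.

Starting from any $P_0\in\mathcal J$, apply the claim repeatedly to obtain a chain $P_0\to P_1\to P_2\to\cdots$. Since $\lambda>\omega$, its colimit $Q$ is again an object of $\mathcal J$. For each algebra $B$ we have the ca-morphism $h_B\circ j_Q$. Let $g\colon Q\to B$ be any ca-morphism. The claim, applied to the restriction of $g$ to $P_{n+1}$, shows that its restriction to $P_n$ is $h_B\circ j_{P_n}$. This holds for all $n$, so $g=h_B\circ j_Q$. Hence $Q$ is recursive. ∎

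Together with Lemma 2.1(1) and Theorem 2.3, this shows that for uncountable $\lambda$ the category of all recursive coalgebras is $\lambda$-accessible. It is locally $\lambda$-presentable if $\mathcal C$ is. In the terminology of [15], the *locally finrec* coalgebras are then exactly the recursive ones.

We arrive at our main theorem for accessible categories.

**Theorem 3.18.** *Let $F$ be a $\lambda$-accessible endofunctor on a $\lambda$-accessible category with filtered colimits. (For $\lambda=\omega$, the last condition is automatic.)*

1. *The colimit of $\mathsf{Rec}_\lambda$ exists iff $\mathsf{Rec}_\lambda$ is nonempty. In that case the diagram is $\lambda$-filtered, and its colimit is the initial algebra.*
2. *For $\lambda>\omega$, the functor $F$ has an initial algebra iff the colimit of $\mathsf{Rec}_\lambda$ exists.*
3. *For $\lambda=\omega$, the functor $F$ has an initial algebra iff the colimit of $\mathsf{Rec}_{\aleph_1}$ exists, and then the two agree.*

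*Proof.* (1) If $\mathsf{Rec}_\lambda$ is nonempty, it is $\lambda$-filtered by Proposition 3.16, hence connected, and Theorem 3.14(1) applies. If it is empty, a colimit would be an initial object of $\mathcal C$. But an initial object is $\lambda$-presentable and carries a recursive coalgebra, a contradiction.

(2) One direction is (1). Conversely, an initial algebra is a recursive coalgebra, so $\mathsf{Rec}_\lambda$ is nonempty by Theorem 3.17.

(3) Both $\mathcal C$ and $F$ are $\aleph_1$-accessible, so (1) and (2) apply with $\aleph_1$. ∎

## 4 Necessity of the Assumptions

**Example 4.1** (density, initial object, cospans).

1. For the constant functor with value $X$, the initial algebra is $X$ and $\mathsf{Rec}_{\mathcal A}=\mathcal A/X$. So the construction works for all constant functors only if $\mathcal A$ is dense.
2. Let $(I,a)$ be an initial algebra for the identity functor. Then $a$ is an algebra endomorphism, so $a=\mathrm{id}$. Considering the algebras $(X,\mathrm{id})$ shows that $I$ is an initial object. So the construction works for all accessible functors only if $\mathcal C$ has an initial object.
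3. Condition (B2) cannot be omitted from Theorem 3.7. The subcategory $\mathcal A=\{\emptyset,1\}$ is dense in $\mathsf{Set}$. For $FX=1+X$, the coalgebra with one halting state is terminal in $\mathsf{Rec}_{\mathcal A}$. It is thus a colimit preserved by $F$, but it is not a fixed point.

The next two examples are posets. There a coalgebra is an element with $x\le Fx$, an algebra is an element with $Fy\le y$, and a coalgebra is recursive iff it lies below all algebras.

**Example 4.2** (Theorem 3.18(2) fails for $\lambda=\omega$). Order $\{a,b\}\times\omega$ by $(k,i)<(l,j)$ iff $i<j$, and add a top element $\top$. Every infinite subset has join $\top$, and all other elements are finitely presentable. So this poset is $\omega$-accessible. Let $F$ exchange $a$ and $b$ and fix $\top$. It is an automorphism, hence finitary. The element $\top$ is the only algebra and the only coalgebra. So it is the initial algebra, while $\mathsf{Rec}_\omega$ is empty.

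**Example 4.3** (filtered colimits are needed for every $\lambda>\omega$). Consider
$$P=\big(\omega\times(\lambda+1)\big)\ \cup\ \big(\{a,b\}\times\lambda\big)\ \cup\ \{\top\}.$$
The first part has the product order. On the second part, $(k,i)<(l,j)$ iff $i<j$. An element $(n,i)$ of the first part lies below an element $(k,j)$ of the second iff $i\le j$. Finally, $\top$ is the top, and there are no further relations.

A $\lambda$-directed subset without a greatest element is of one of two kinds.

- It lies in the first part. Its first coordinates are then bounded, since $\lambda>\omega$. So it has a cofinal subset $\{n\}\times W$ with $W\subseteq\lambda$ unbounded, and its join is $(n,\lambda)$.
- It has a cofinal subset in the second part, with unbounded second coordinates. Its join is then $\top$.

Hence $P$ is $\lambda$-accessible, and its $\lambda$-presentable elements are the pairs with second coordinate less than $\lambda$.

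Let $G\colon P\to P$ send $(n,i)$ to $(n+1,i)$, exchange $a$ and $b$, and fix $\top$. Let $\chi\colon P\to\{0<1\}$ be $0$ on the first part and $1$ elsewhere. Both maps preserve $\lambda$-directed joins. We obtain a $\lambda$-accessible functor
$$F(x,\varepsilon)=(Gx,\chi x)$$
on the $\lambda$-accessible poset $\mathcal C=P\times\{0<1\}$, which has a least element.

The only algebra is the top element $(\top,1)$, so it is initial and all coalgebras are recursive. The $\lambda$-presentable coalgebras are the elements $((n,i),0)$ with $n<\omega$ and $i<\lambda$. Their join is $(\top,0)$. Thus **the colimit and the initial algebra both exist, but differ**.

**Example 4.4** (raising the cardinal is no remedy). For each uncountable regular $\lambda$, we give an $\aleph_1$-accessible functor on an $\aleph_1$-accessible category that has an initial algebra although $\mathsf{Rec}_\lambda$ is empty. So Theorem 3.18(3) has no analogue at $\aleph_1$ without filtered colimits.

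Start with the lattice of all sequences $X=(X_n)_{n<\omega}$ of subsets of $\lambda$. Adjoin an object $Z$ whose only outgoing morphism is its identity, and put
$$\mathcal C(X,Z)=\{t\le\lambda\mid t\in X_n\text{ for only finitely many }n\}.$$
Precomposition with $X\le Y$ is the inclusion $\mathcal C(Y,Z)\subseteq\mathcal C(X,Z)$.

An element $t$ occurs in infinitely many components of an $\aleph_1$-directed join iff it does so in one member. So these joins are colimits in $\mathcal C$. A filtered diagram that contains $Z$ is constant on a final subcategory, so it has the colimit $Z$, which every functor preserves. Hence $Z$ and the sequences of countable sets are $\aleph_1$-presentable, and $\mathcal C$ is $\aleph_1$-accessible.

Define an $\aleph_1$-accessible functor by $FX=(\lambda,X_0,X_1,\dots)$, $FZ=Z$ and $Ft=t$. Its algebras are $\top=(\lambda,\lambda,\dots)$ and $Z$. The algebra $\top$ is initial, because $\mathcal C(\top,Z)=\{\lambda\}$.

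The coalgebra $Z$ has no morphism to $\top$, so it is not recursive. For a coalgebra $X$ in the lattice, all morphisms $X\to Z$ are ca-morphisms. Now $X$ is the $\lambda$-directed join of the sequences of total size less than $\lambda$ below it. So if $X$ is $\lambda$-presentable, then $|\bigcup_nX_n|<\lambda$, and $\mathcal C(X,Z)$ has more than one element. Hence $X$ is not recursive.

Urbat and Wißmann observed that their coalgebraic Kőnig's lemma fails for recursive coalgebras [14, Ex. 3.11]. Our last example shows that Theorem 3.17 fails for $\lambda=\omega$ even if the coalgebra is assumed to be a filtered colimit of coalgebras with finitely presentable carrier. It adapts the known device of collapsing the diagonal of $X\times X$ (cf. [2]).

**Example 4.5.** Let $\mathcal C$ be the locally finitely presentable category of sequences of sets $X_0\xleftarrow{t}X_1\xleftarrow{t}\cdots$. Let $(FX)_n$ be the quotient of $\{d\}+X_n\times X_n$ that identifies $(ty,ty)$ with $d$ for all $y\in X_{n+1}$. Restriction maps and morphisms fix $d$ and act componentwise on pairs. The functor $F$ is finitary, since $(FX)_n$ is the pushout of $1\leftarrow X_{n+1}\to X_n\times X_n$.

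Let $X_n=\{0,1\}$ with $t=\mathrm{id}$, and let the coalgebra structure send both elements to $(0,1)$. The truncations of $X$, which are empty above some level, are finitely presentable. They are coalgebras by the same formula, and $X$ is the colimit of their chain.

*The coalgebra $X$ is recursive.* A ca-morphism $h\colon X\to B$ satisfies $h_n(0)=b_n(h_n(0),h_n(1))=h_n(1)$. Call this value $z_n$. Since $z_n=tz_{n+1}$, we get $z_n=b_n(z_n,z_n)=b_n(d)$. Conversely, $z_n=b_n(d)$ defines a ca-morphism.

*No nonempty $R\in\mathsf{Rec}_\omega$ has a coalgebra morphism to $X$.* Let $R$ be a nonempty coalgebra with finitely presentable carrier and a morphism to $X$. There is a largest $m$ with $R_m\ne\emptyset$. The map $r_m$ avoids $d$, because the structure of $X$ does. Let $B_m=\{0,1\}$ and $B_n=\{0\}$ for $n\ne m$, with all restriction maps constantly $0$. Make $B$ an algebra by sending $(1,1)$ at level $m$ to $1$, and everything else to $0$. Since $R_{m+1}$ is empty, both constant maps $R_m\to B_m$ extend to morphisms $R\to B$. Both are ca-morphisms, so $R$ is not recursive.

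Consequently, $X$ is not a colimit of objects of $\mathsf{Rec}_\omega$.

## 5 Comparison with the Initial-Algebra Chain

Under the assumptions of Theorem 3.14(2), the mere existence of an initial algebra follows from Adámek's chain $0\to F0\to F^20\to\cdots$ [1]. What the theorem adds is its description as a single colimit of $\mathcal A$-coalgebras. The chain needs neither coproducts nor presentable objects, and we have seen that this description does not need them either.

Steps explain the relation between the two constructions. If $FR$ lies in $\mathcal A$, then $(r,FR,\mathrm{id})$ is the terminal object of $\mathsf{Fact}(R)$, and the associated step is the passage from $(R,r)$ to $(FR,Fr)$. In general $FR$ lies outside $\mathcal A$, and by Lemma 3.4(3) it is the colimit of all steps out of $R$. An extension is thus an approximation, inside $\mathcal A$, to an initial segment of the chain starting at $R$.

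## 6 Conclusions and Future Work

Over any basis, the colimit of the recursive coalgebras is the initial algebra exactly when the functor preserves it. In accessible categories, an initial object and filtered colimits suffice for the construction to work. At uncountable cardinals, it describes every recursive coalgebra.

Two questions remain. We do not know whether (B2) can be weakened to siftedness of the slices. It would also be desirable to prove Theorem 3.14 constructively beyond the finitary case, with an inductive notion of extension in place of ordinal-indexed chains.

## References

1. J. Adámek. Free algebras and automata realizations in the language of categories. *Comment. Math. Univ. Carolin.* 15 (1974), 589–602.
2. J. Adámek, D. Lücke and S. Milius. Recursive coalgebras of finitary functors. *RAIRO Theor. Inform. Appl.* 41 (2007), 447–462.
3. J. Adámek, S. Milius and L. S. Moss. Initial algebras without iteration. *CALCO 2021*, 5:1–5:20.
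4. J. Adámek, S. Milius and J. Velebil. Iterative algebras at work. *Math. Structures Comput. Sci.* 16 (2006), 1085–1131.
5. J. Adámek and H.-E. Porst. On tree coalgebras and coalgebra presentations. *Theoret. Comput. Sci.* 311 (2004), 257–283.
6. J. Adámek and J. Rosický. *Locally Presentable and Accessible Categories*. Cambridge University Press, 1994.
7. B. van den Berg. Initial algebras from constructive ordinals. arXiv:2607.25460, 2026.
8. V. Capretta, T. Uustalu and V. Vene. Recursive coalgebras from comonads. *Inform. and Comput.* 204 (2006), 437–468.
9. P. Gabriel and M. Zisman. *Calculus of Fractions and Homotopy Theory*. Springer, 1967.
10. A. M. Pitts and S. C. Steenkamp. Constructing initial algebras using inflationary iteration. *ACT 2021*, EPTCS 372, 88–102.
11. L. Positselski. Notes on limits of accessible categories. arXiv:2310.16773, 2023.
12. E. Schoen, J. Master and C. Kupke. Relative fixed points of functors. arXiv:2310.03445, 2023.
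13. H. Urbat. Finite behaviours and finitary corecursion. *CALCO 2017*, 24:1–24:16.
14. H. Urbat and T. Wißmann. Initial algebras, well-founded coalgebras, and Kőnig's lemma. arXiv:2507.18539. Extended version of *Well-founded coalgebras meet Kőnig's lemma*, CSL 2026.
15. T. Wißmann and S. Milius. Initial algebras unchained: a novel initial algebra construction formalized in Agda. *LICS 2024*. arXiv:2405.09504.
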